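\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The representation dimension of Auslander algebras}
\author{Claude}
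\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the endomorphism algebra of any finitely generated module over an Artin algebra, taken modulo the infinite radical, has representation dimension at most three. In particular, this bound holds for all Auslander algebras, and for all endomorphism algebras of modules in a generalized standard component. We also obtain it for the algebra of triangular $2\times 2$ matrices over any representation-finite Artin algebra.
\end{abstract}

\keywords{Representation dimension; Auslander algebras; Infinite radical; Almost split sequences.}

\maketitle

\section*{Introduction}

In his Queen Mary notes \cite{a}, Auslander attached to each representation-finite Artin algebra the endomorphism algebra of the direct sum of its indecomposable modules, now called its {\em Auslander algebra}. In the same notes he defined the {\em representation dimension} $\repdim B$ of an Artin algebra $B$, as the least global dimension of $\End_B(U)$, where $U$ runs through the generator-cogenerators of $\md B$. He proved that $\repdim B\leq 2$ precisely when $B$ is representation-finite.

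Iyama \cite{i1} proved that the representation dimension is always finite, and Rouquier \cite{ro} that it can be arbitrarily large. The value three has received most attention, since Igusa and Todorov \cite{it2} showed that $\repdim B\leq 3$ forces the finitistic dimension of $B$ to be finite. This bound is known for special biserial algebras \cite{ehis}, for tilted and quasi-tilted algebras \cite{apt,o}, for torsionless-finite algebras \cite{ri} and for preprojective algebras of Dynkin type \cite{gls}, among others.

Less is known for the Auslander algebras themselves. They are often wild. They have global dimension at most two, but so do some algebras of representation dimension four, see \cite{ri}. Before Iyama's theorem, Xi \cite{x} proved that the Auslander algebra of a Nakayama algebra has finite representation dimension. The Auslander algebra of a linearly oriented quiver of type $A$ has a 2-cluster tilting module \cite{i3}, and hence satisfies the bound three. As far as we know, it has remained open whether this bound holds for all Auslander algebras, and even whether they admit any common bound.

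The situation is similar for the closely related algebra $T_2(\Lambda)$ of triangular $2\times 2$ matrices over a representation-finite algebra $\Lambda$. An inequality of Fossum, Griffith and Reiten \cite{fgr} gives $\repdim T_2(\Lambda)\leq 4$. Yin and Zhang \cite{yz} lowered this to three when $\Lambda$ is the path algebra of a Dynkin quiver.

We settle both problems. For the first one, finite representation type turns out to matter only through the vanishing of the infinite radical $\rad^\infty$, the intersection of the powers of the radical of $\md\Lambda$.

\begin{theorem}\label{main}
Let $\Lambda$ be an Artin algebra and let $M$ be a finitely generated $\Lambda$-module.
\begin{itemize}
\item[(a)] The algebra $\End_\Lambda(M)/\rad^\infty(M,M)$ has representation dimension at most three.
\item[(b)] If $\Lambda$ is representation-finite, then $\repdim\End_\Lambda(M)\leq 3$. In particular, every Auslander algebra has representation dimension at most three.
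\item[(c)] If $\Lambda$ is representation-finite, then $\repdim T_2(\Lambda)\leq 3$.
\end{itemize}
\end{theorem}

By Auslander's result, the representation dimension of each of these algebras is exactly three unless the algebra is representation-finite.

The proof has two steps. First we resolve every functor of finite length on $\md\Lambda$, in one step, by direct sums of the functors $\Hom(-,Z)/\rad^j(-,Z)$. The use of such truncations goes back to Auslander \cite{a}, and factors of projective modules play a similar role for preprojective algebras in \cite{birs}. What keeps our resolutions short is the radical layers theorem of Igusa and Todorov \cite{it1}. This step gives a generator, but usually not a cogenerator. In the second step we add the injective modules without making the resolutions longer. Here, as for torsionless-finite algebras \cite{a,ri}, the trace of the injective modules is treated separately.

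Section \ref{sec:background} collects the facts we need on approximations and on powers of the radical. The resolutions of functors are constructed in Section \ref{sec:functors}. In Section \ref{sec:end} we prove parts (a) and (b) of Theorem \ref{main}. Part (c) is proved in Section \ref{sec:triangular}, where we also treat stable Auslander algebras of self-injective algebras. The last section contains two examples. For almost split sequences and other standard material we refer to \cite{ars}.

\section{Background and notation}\label{sec:background}

All algebras are Artin algebras over a commutative artinian ring $R$, and $D$ denotes the usual duality. Modules are finitely generated right modules unless otherwise stated. The composite of $g\colon X\to Y$ and $f\colon Y\to Z$ is written $fg$. For an object $U$, we write $\add U$ for the category of direct summands of finite direct sums of copies of $U$. The cokernel of an injective envelope of a module $V$ is denoted by $\Omega^{-1}V$.

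\begin{definition}
Let $U$ and $X$ be modules over an algebra $B$. A {\em short $U$-resolution} of $X$ is an exact sequence
\[0\to U_1\to U_0\to X\to 0\]
with $U_0,U_1\in\add U$, such that every map $U\to X$ factors through $U_0\to X$.
\end{definition}

Our upper bounds come from the following criterion, see also \cite[Lemma~2.1]{ehis}.

\begin{proposition}[\cite{a}]\label{prop:criterion}
Let $U$ be a $B$-module with $B\oplus DB\in\add U$. If every $B$-module has a short $U$-resolution, then $\gld\End_B(U)\leq 3$, and hence $\repdim B\leq 3$.
\end{proposition}

Now fix an algebra $\Lambda$, and write $\Hom$ for $\Hom_\Lambda$. Let $\rad^m$ be the $m$-th power of the radical of $\md\Lambda$, with the convention that $\rad^m=\Hom$ for $m\leq 0$. For fixed $X$ and $Y$, the $R$-module $\Hom(X,Y)$ has finite length, so $\rad^m(X,Y)=\rad^\infty(X,Y)$ for all large $m$.

For an indecomposable $\Lambda$-module $Z$, let $\theta Z\to Z$ be the minimal right almost split map and let $\tau Z$ be its kernel. Dually, let $Z\to\theta^-Z$ be the minimal left almost split map and let $\tau^-Z$ be its cokernel. Thus $\tau Z=0$ if $Z$ is projective, and $\tau^-Z=0$ if $Z$ is injective. The next result is known as the {\em radical layers theorem}. See \cite{i2} for another proof.

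\begin{theorem}[\cite{it1}]\label{thm:layers}
Let $X$ and $Z$ be $\Lambda$-modules with $Z$ indecomposable. For every $m\geq 1$, the maps above induce exact sequences
\begin{align}
&0\to\rad^{m-2}(X,\tau Z)\to\rad^{m-1}(X,\theta Z)\to\rad^m(X,Z)\to 0,\label{eq:right}\\
&0\to\rad^{m-2}(\tau^-Z,X)\to\rad^{m-1}(\theta^-Z,X)\to\rad^m(Z,X)\to 0.\label{eq:left}
\end{align}
\end{theorem}

By a {\em functor} we mean a contravariant $R$-linear functor from $\md\Lambda$ to the category of all $R$-modules. For $x\in F(Y)$ and $f\colon X\to Y$, we write $xf$ for $F(f)(x)$. The {\em support} $\supp F$ is the set of isomorphism classes of indecomposable modules $Z$ with $F(Z)\neq 0$. A functor has finite length if and only if its support is finite and its values have finite length over $R$. The simple functors are the functors $S_Z=\Hom(-,Z)/\rad(-,Z)$ with $Z$ indecomposable. In particular, a functor of length $\ell$ is annihilated by $\rad^\ell$.

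For $Z$ indecomposable and $j\geq 1$, we put
\[T_Z^j=\Hom(-,Z)/\rad^j(-,Z).\]
The functors $T_Z^j$ with $j\leq n$ are called {\em $n$-truncated}. By the Yoneda lemma, a morphism $T^j_Z\to F$ is the same as an element of $F(Z)$ which is annihilated by $\rad^j$.

\begin{lemma}\label{lem:finite}
The functors $T_Z^j$ have finite length. For a module $M$ and an integer $n$, there are only finitely many $n$-truncated functors $T$ with $T(M)\neq 0$.
\end{lemma}

\begin{proof}
Let $X$ and $Z$ be indecomposable. The layer $(\rad^m/\rad^{m+1})(X,Z)$ vanishes for $m=0$ unless $X\cong Z$. For $m\geq 1$, Theorem \ref{thm:layers} shows that it is a factor of $(\rad^{m-1}/\rad^m)(X,\theta Z)$, and also of $(\rad^{m-1}/\rad^m)(\theta^-X,Z)$. By induction on $m$, if $m$ and one of the modules $X,Z$ are fixed, then the layer is non-zero for only finitely many choices of the other. Both claims follow.
\end{proof}

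\section{Functors of finite length}\label{sec:functors}

This section is devoted to the following result, on which all parts of Theorem \ref{main} depend.

\begin{proposition}\label{prop:functors}
Let $n\geq 1$, and let $F$ be a functor of finite length which is annihilated by $\rad^n$. Then there is an exact sequence
\[0\to W_1\to W_0\xrightarrow{\varepsilon}F\to 0\]
with the following properties.
\begin{itemize}
\item[(a)] Both $W_0$ and $W_1$ are finite direct sums of $n$-truncated functors, and the summands $T^j_Z$ of $W_0$ satisfy $Z\in\supp F$.
\item[(b)] Every morphism from an $n$-truncated functor to $F$ factors through $\varepsilon$.
\end{itemize}
\end{proposition}

We prepare the proof with two lemmas. The plan is to give $F$ its socle filtration and the truncated functors their radical filtrations, and to compare the two by means of the almost split sequences.

Fix $n$. A {\em filtered functor} is a functor $F$ of finite length together with subfunctors
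\[0=F_0\subseteq F_1\subseteq F_2\subseteq\cdots,\]
such that $F_j=F$ for $j\geq n$, and such that $xf\in F_{j-1}(X)$ whenever $j\geq 1$, $x\in F_j(Y)$ and $f\in\rad(X,Y)$. Note that $F_j$ is then annihilated by $\rad^j$. We put $\gr_jF=F_j/F_{j-1}$ for $j\geq 1$.

For $i\leq n$, we always filter $T^i_Z$ by
\[(T^i_Z)_j=\rad^{i-j}(-,Z)/\rad^i(-,Z).\]
A functor $F$ of finite length which is annihilated by $\rad^n$ also has the {\em socle filtration}, in which $F_j(X)$ consists of all elements of $F(X)$ annihilated by $\rad^j$.

Let $F$ be a filtered functor, let $Y$ be indecomposable and let $j\geq 1$. The radical maps $Y\to\theta^-Y\to\tau^-Y$ induce a complex
\begin{equation}\label{eq:complex}
\gr_{j+2}F(\tau^-Y)\to\gr_{j+1}F(\theta^-Y)\to\gr_jF(Y),
\end{equation}
which we place in degrees $2,1,0$. We denote its homology by $H_d^{Y,j}(F)$, and write $H_d(F)=0$ if this vanishes for all $Y$ and $j$.

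Every radical map starting at $Y$ factors through $\theta^-Y$. So the image of the second map in \eqref{eq:complex} is spanned by the classes of all $xf$ with $x\in F_{j+1}(X)$ and $f\in\rad(Y,X)$, for varying $X$. It is therefore an $\End(Y)$-submodule, and $H_0^{Y,j}(F)$ is a finite dimensional vector space over the division ring $k_Y=\End(Y)/\rad(Y,Y)$.

\begin{lemma}\label{lem:homology}
The complexes \eqref{eq:complex} have the following properties.
\begin{itemize}
\item[(a)] For $i\leq n$ we have $H_1(T^i_Z)=0$. The space $H_0^{Y,j}(T^i_Z)$ is zero for $(Y,j)\neq(Z,i)$, and $H_0^{Z,i}(T^i_Z)=k_Z$.
\item[(b)] If $F$ carries the socle filtration, then $H_2(F)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $m=i-j$. For $T^i_Z$, the complex \eqref{eq:complex} is
\[\frac{\rad^{m-2}(\tau^-Y,Z)}{\rad^{m-1}(\tau^-Y,Z)}\to\frac{\rad^{m-1}(\theta^-Y,Z)}{\rad^{m}(\theta^-Y,Z)}\to\frac{\rad^{m}(Y,Z)}{\rad^{m+1}(Y,Z)}.\]
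If $m\geq 1$, this is the quotient of two short exact sequences of the form \eqref{eq:left}, so it is short exact. If $m\leq 0$, the first two terms vanish. The last term then vanishes as well, except when $m=0$ and $Y\cong Z$, in which case it is $k_Z$.

(b) We may assume that $Y$ is not injective. Then $\beta\colon\theta^-Y\to\tau^-Y$ is minimal right almost split. Let $x\in F_{j+2}(\tau^-Y)$ satisfy $x\beta\in F_j(\theta^-Y)$. By \eqref{eq:right}, each map in $\rad^{j+1}(X,\tau^-Y)$ has the form $\beta g$ with $g\in\rad^j(X,\theta^-Y)$, and we have $x\beta g=0$. Hence $x$ is annihilated by $\rad^{j+1}$, which means that its class in $\gr_{j+2}F(\tau^-Y)$ is zero.
\end{proof}

The next lemma provides a substitute for projective covers.

\begin{lemma}\label{lem:cover}
Let $F$ be a filtered functor. Then there is a finite direct sum $T$ of functors $T^j_Y$, with $j\leq n$ and $Y\in\supp F$, and a morphism $\pi\colon T\to F$, such that $\pi(T_j)=F_j$ for all $j$ and all the maps $H_0^{Y,j}(\pi)$ are bijective. In particular, if $H_0(F)=0$, then $F=0$.
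\end{lemma}

\begin{proof}
The space $H_0^{Y,j}(F)$ vanishes unless $Y\in\supp F$ and $j\leq n$. For each such pair, choose elements of $F_j(Y)$ whose classes form a $k_Y$-basis. Each chosen element is annihilated by $\rad^j$, so it defines a morphism $T^j_Y\to F$, and this morphism respects the filtrations. Let $\pi\colon T\to F$ have these morphisms as its components. By Lemma \ref{lem:homology}(a), all the maps $H_0^{Y,j}(\pi)$ are bijective.

The morphism $\gr_j\pi$ is surjective for $j>n$, since its target is zero. If $\gr_{j+1}\pi$ is surjective, then the surjectivity of $H_0^{Y,j}(\pi)$ for all $Y$ shows that $\gr_j\pi$ is surjective. So all $\gr_j\pi$ are surjective, and therefore $\pi(T_j)=F_j$ for all $j$. If $H_0(F)=0$, then $T=0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:functors}]
Give $F$ the socle filtration, and let $\pi\colon T\to F$ be as in Lemma \ref{lem:cover}. Filter $K=\ker\pi$ by $K_j=K\cap T_j$. The sequences $0\to K_j\to T_j\to F_j\to 0$ are exact, so the complexes \eqref{eq:complex} for $K$, $T$ and $F$ form a short exact sequence. In the resulting exact sequence
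\[H_2^{Y,j}(F)\to H_1^{Y,j}(K)\to H_1^{Y,j}(T),\]
both end terms vanish by Lemma \ref{lem:homology}. Hence $H_1(K)=0$.

Now apply Lemma \ref{lem:cover} to $K$. We obtain $\pi'\colon T'\to K$, and we give $K'=\ker\pi'$ the induced filtration. As before, there are exact sequences
\[H_1^{Y,j}(K)\to H_0^{Y,j}(K')\to H_0^{Y,j}(T')\to H_0^{Y,j}(K).\]
The first term is zero and the last map is bijective. So $H_0(K')=0$, and $K'=0$ by Lemma \ref{lem:cover}. Thus (a) holds with $W_1=T'$, $W_0=T$ and $\varepsilon=\pi$.

A morphism $T^j_Z\to F$ is given by an element $x\in F(Z)$ annihilated by $\rad^j$. Since we use the socle filtration, we have $x\in F_j(Z)$. So $x$ has a preimage in $T_j(Z)$, and this preimage is also annihilated by $\rad^j$. This proves (b).
\end{proof}

\section{Endomorphism algebras}\label{sec:end}

Throughout this section, $M$ is a $\Lambda$-module and
\[B=\End(M)/\rad^\infty(M,M).\]
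We fix $n\geq 1$ with $\rad^n(M,M)=\rad^\infty(M,M)$. Our goal is the following.

\begin{proposition}\label{prop:key}
There is a $B$-module $U$ with $B\oplus DB\in\add U$, such that every $B$-module has a short $U$-resolution.
\end{proposition}

The proof needs some preparation. We first find a module $G$ such that every $B$-module has a short $G$-resolution. For a $B$-module $X$, we then use $\Omega^{-1}G$ to resolve the trace of the injectives in $X$. The rest of $X$ is handled by a second application of Proposition \ref{prop:functors}, this time to a functor defined modulo injectives. The main point is that the kernels arising from the two parts form a split extension.

Let $\cF$ be the abelian category of functors annihilated by $\rad^\infty$. It contains all functors of finite length. For a $\Lambda$-module $Z$, put
\[P_Z=\Hom(-,Z)/\rad^\infty(-,Z).\]
We have $\Hom_\cF(P_Z,F)\cong F(Z)$ for $F\in\cF$, so the functors $P_Z$ are projective and generate $\cF$. If $Z$ is indecomposable, then $P_Z$ has a local endomorphism ring. Evaluation at $M$ is an exact functor from $\cF$ to the category of all $B$-modules. The modules $P_Z(M)$ are finitely generated, and $P_M(M)=B$. For a morphism $p$ in $\cF$, we write $p_M$ for its value at $M$.

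\begin{lemma}\label{lem:resolution}
Let $\cS$ be a finite set of indecomposable $\Lambda$-modules, and let $L=\bigoplus_{Z\in\cS}(Z\oplus\theta Z\oplus\tau Z)$. Then every functor $F$ of finite length with support in $\cS$ has a resolution
\[0\to Q_2\to Q_1\to Q_0\to F\to 0\]
with $Q_0,Q_1,Q_2\in\add P_L$.
\end{lemma}

\begin{proof}
Divide the sequence \eqref{eq:right} for $m=1$ by the same sequence for large $m$, where $m$ may depend on $X$. This shows that
\[0\to P_{\tau Z}\to P_{\theta Z}\to P_Z\to S_Z\to 0\]
is exact. So the claim holds for simple functors. The general case follows from the horseshoe lemma, by induction on the length.
\end{proof}

Next we transfer Proposition \ref{prop:functors} to $\md B$.

\begin{lemma}\label{lem:generator}
For every $\Lambda$-module $L$, there is a $B$-module $G$ with $P_L(M)\in\add G$, such that every $B$-module has a short $G$-resolution.
\end{lemma}

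\begin{proof}
Choose $r\geq n$ with $\rad^r(M,L)=\rad^\infty(M,L)$. Let $G$ be the direct sum of the modules $T(M)$, where $T$ runs through the $r$-truncated functors. By Lemma \ref{lem:finite}, only finitely many summands are non-zero. By the choice of $r$, we have $P_L(M)\in\add G$.

For a $B$-module $K$, define $\widehat K\in\cF$ by $\widehat K(Z)=\Hom_B(P_Z(M),K)$. Then $\widehat K(M)=K$, and evaluation at $M$ gives a bijection
\begin{equation}\label{eq:adjoint}
\Hom_\cF(F,\widehat K)\to\Hom_B(F(M),K)
\end{equation}
for every $F\in\cF$. Indeed, this is the Yoneda lemma when $F=P_Z$, and both sides turn direct sums into products and cokernels into kernels.

Let $F$ be the largest subfunctor of $\widehat K$ annihilated by $\rad^r$. By \eqref{eq:adjoint}, we have $F(Z)=\Hom_B(T^r_Z(M),K)$ for $Z$ indecomposable. So $F$ has finite length by Lemma \ref{lem:finite}, and $F(M)=K$ since $r\geq n$. Apply Proposition \ref{prop:functors} to $F$, with $r$ in place of $n$, and evaluate at $M$. This gives an exact sequence
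\[0\to W_1(M)\to W_0(M)\to K\to 0\]
with $W_0(M),W_1(M)\in\add G$. If $T$ is $r$-truncated, then by \eqref{eq:adjoint} any map $T(M)\to K$ comes from a morphism $T\to\widehat K$. The image of this morphism lies in $F$, so it factors through $W_0$. Hence the sequence is a short $G$-resolution.
\end{proof}

For a $B$-module $X$, let $tX$ be the sum of the images of all maps from injective modules to $X$. The following lemma resolves $tX$. The lifting property in it will be used three times.

\begin{lemma}\label{lem:trace}
Let $G$ be a $B$-module such that every $B$-module has a short $G$-resolution. Then for every $B$-module $X$ there is an exact sequence
\[0\to C_1\to C_0\xrightarrow{c}X\]
with the following properties.
\begin{itemize}
\item[(a)] We have $C_0,C_1\in\add(\Omega^{-1}G\oplus DB)$ and $\im c=tX$.
\item[(b)] Let $0\to V'\xrightarrow{u}V\xrightarrow{\pi}N\to 0$ be exact with $V'\in\add G$, and let $g\colon N\to X$ be a map such that $g\pi$ factors through an injective module. Then $g$ factors through $c$.
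\end{itemize}
\end{lemma}

\begin{proof}
Let $a\colon E\to X$ be a right $\add DB$-approximation, and let $\iota\colon K\to E$ be its kernel. Choose a short $G$-resolution $0\to G_1\to G_0\xrightarrow{q}K\to 0$ and an injective envelope $j\colon G_0\to E'$. Let $C_0$ be the cokernel of the monomorphism
\[\binom{\iota q}{j}\colon G_0\to E\oplus E',\]
and let $c\colon C_0\to X$ be induced by $(a,0)$. Then $\im c=\im a=tX$. The kernel $C_1$ of $c$ is the quotient of $K\oplus E'$ by the image of $G_0$. Since $q$ is surjective, this is isomorphic to $E'/j(G_1)$. So (a) holds.

In the situation of (b), we can write $g\pi=ab$ with $b\colon V\to E$. Then $abu=0$, so $bu$ factors through $K$. As $V'\in\add G$, we get $bu=\iota qd$ for some $d\colon V'\to G_0$. As $E'$ is injective, we get $jd=b'u$ for some $b'\colon V\to E'$. Now
\[\binom{b}{b'}u=\binom{\iota q}{j}d,\]
so $\binom{b}{b'}$ induces a map $h\colon N\to C_0$. We have $ch\pi=ab=g\pi$, and hence $g=ch$.
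\end{proof}

Let $p\colon V_1\to V_0$ be a map of $B$-modules. By a {\em cone} of $p$ we mean the cokernel of any monomorphism of the form
\[\binom{p}{u}\colon V_1\to V_0\oplus I\]
with $I$ injective. For instance, $0$ is a cone of any isomorphism, and $\Omega^{-1}V$ is a cone of $V\to 0$. A direct sum of cones is a cone of the direct sum of the maps.

\begin{lemma}\label{lem:cone}
Any two cones of the same map are isomorphic up to injective direct summands.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be cones of $p$, given by $u\colon V_1\to I$ and $u'\colon V_1\to I'$, and let $N''$ be the cone given by $\binom{u}{u'}$. Since $I'$ is injective, the map $u'$ factors through $\binom{p}{u}$. So it can be removed by an automorphism of $V_0\oplus I\oplus I'$, and $N''\cong N\oplus I'$. By symmetry, we also have $N''\cong N'\oplus I$.
\end{proof}

We can now define the module $U$. We make the following choices, in this order. All the sets which occur are finite by Lemma \ref{lem:finite}.
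\begin{itemize}
\item[-] Let $\cW$ be the set of $n$-truncated functors $T$ with $T(M)\neq 0$, and let $\cS_0$ be the union of their supports.
\item[-] Let $\cS$ be the union of the supports of the functors $T^n_Z$ with $Z\in\cS_0$. Let $\cW'$ be the set of $n$-truncated functors with support in $\cS$. Then $\cS_0\subseteq\cS$ and $\cW\subseteq\cW'$.
\item[-] Let $L$ be the module attached to $\cS$ in Lemma \ref{lem:resolution}, and let $G$ be a module attached to $L$ in Lemma \ref{lem:generator}. Then $Q(M)\in\add G$ for all $Q\in\add P_L$.
\item[-] For $T\in\cW'$, let $q^T$ be a minimal projective presentation of $T$ in $\cF$. By Lemma \ref{lem:resolution}, this is a morphism in $\add P_L$, and its kernel lies in $\add P_L$. Let $N_T$ be a cone of $q^T_M$.
\end{itemize}
Finally, we put
\begin{equation}\label{eq:U}
U=B\oplus DB\oplus\Omega^{-1}G\oplus\bigoplus_{T\in\cW}N_T.
\end{equation}

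\begin{lemma}\label{lem:addU}
Let $p$ be a morphism in $\add P_L$ whose cokernel is a direct sum of functors from $\cW'$. Then every cone of $p_M$ lies in $\add U$.
\end{lemma}

\begin{proof}
Being a projective presentation of its cokernel, $p$ is isomorphic to a direct sum of morphisms $q^T$ with $T\in\cW'$, an isomorphism, and a morphism $Q\to 0$ with $Q\in\add P_L$. The last of these contributes the cone $\Omega^{-1}Q(M)\in\add\Omega^{-1}G$. By Lemma \ref{lem:cone}, it remains to see that $N_T\in\add U$ for $T\in\cW'\setminus\cW$.

Write $q^T\colon Q_1\to Q_0$, and let $Q_2$ be its kernel. Since $T(M)=0$, the sequence
\[0\to Q_2(M)\to Q_1(M)\to Q_0(M)\to 0\]
is exact. So the cone $N_T=(Q_0(M)\oplus I)/Q_1(M)$ is isomorphic to the cokernel of a monomorphism $Q_2(M)\to I$. As $Q_2(M)\in\add G$, it lies in $\add(\Omega^{-1}G\oplus DB)$.
\end{proof}

Our last lemma supplies the functor to which Proposition \ref{prop:functors} is applied the second time. For a $B$-module $X$, define $\overline X\in\cF$ by
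\[\overline X(Z)=\Hom_B(P_Z(M),X)/\{\text{maps factoring through an injective module}\}.\]
By the Yoneda lemma, a morphism $P_Z\to\overline X$ is represented by a map $a\colon P_Z(M)\to X$, and it is zero if and only if $a$ factors through an injective module. Its composite with a morphism $p\colon P_{Z'}\to P_Z$ is represented by $ap_M$. Since $B$ is projective, we have $\overline X(M)=X/tX$. The value at $M$ of the morphism represented by $a$ is the composite of $a$ with $X\to X/tX$.

\begin{lemma}\label{lem:F}
Let $F$ be the sum of the images of all morphisms $T\to\overline X$ with $T\in\cW$. Then $F$ has finite length and support in $\cS_0$, it is annihilated by $\rad^n$, and $F(M)=X/tX$.
\end{lemma}

\begin{proof}
The values of $\overline X$ have finite length, so only the last claim needs an argument. Let $Y$ be an indecomposable summand of $M$, and let $f\in\rad^n(Z,Y)$. For all $g\colon M\to Z$, we have $fg\in\rad^n(M,Y)=\rad^\infty(M,Y)$. So $f$ induces the zero map $P_Z(M)\to P_Y(M)$. Thus each element of $\overline X(Y)$ is annihilated by $\rad^n$, and defines a morphism $T^n_Y\to\overline X$. Since $T^n_Y\in\cW$, we get $F(Y)=\overline X(Y)$.
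\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $U$ be as in \eqref{eq:U}, and let $X$ be a $B$-module. Let $0\to C_1\to C_0\xrightarrow{c}X$ be as in Lemma \ref{lem:trace}, and let $F\subseteq\overline X$ be as in Lemma \ref{lem:F}. Proposition \ref{prop:functors} gives an exact sequence
\[0\to W_1\to W_0\xrightarrow{\varepsilon}F\to 0.\]
The support of $W_0$ is contained in $\cS$, and hence so is that of $W_1$. So both are direct sums of functors from $\cW'$. Choose a presentation
\[P_1\xrightarrow{p}P_0\xrightarrow{\rho}W_0\to 0\]
with $P_0,P_1\in\add P_L$, and let $a\colon P_0(M)\to X$ represent $\varepsilon\rho$. Let $u\colon P_1(M)\to I$ be an injective envelope, and form the cone
\[0\to P_1(M)\xrightarrow{\binom{p_M}{u}}P_0(M)\oplus I\xrightarrow{\pi}N\to 0.\]
By Lemma \ref{lem:addU}, we have $N\in\add U$. Since $\varepsilon\rho p=0$, the map $ap_M$ factors through an injective module, and hence through $u$. Write $ap_M=-bu$. Then there is a map $\varphi\colon N\to X$ with $\varphi\pi=(a,b)$. We show that
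\[\psi=(\varphi,c)\colon N\oplus C_0\to X\]
gives a short $U$-resolution of $X$.

The composite of $a$ with $X\to X/tX$ is $(\varepsilon\rho)_M$, which is surjective by Lemma \ref{lem:F}. Since $\im c=tX$, the map $\psi$ is surjective.

We next prove that every map $U\to X$ factors through $\psi$. For the summand $B$, this follows from surjectivity. For $DB$ and $\Omega^{-1}G$, it follows from Lemma \ref{lem:trace}(b), where we take $V$ to be injective. Now let $T\in\cW$ and $f\colon N_T\to X$. Write $q=q^T\colon Q_1\to Q_0$, and let
\[0\to Q_1(M)\xrightarrow{\binom{q_M}{v}}Q_0(M)\oplus J\xrightarrow{\pi'}N_T\to 0\]
be the sequence defining $N_T$. Put $f\pi'=(a',b')$. Then $a'q_M=-b'v$ factors through the injective module $J$. So the morphism $Q_0\to\overline X$ represented by $a'$ factors through $T$. The resulting morphism $T\to\overline X$ has its image in $F$, and by Proposition \ref{prop:functors}(b) it lifts to a morphism $T\to W_0$. Lifting this to the presentations, we obtain $k\colon Q_0\to P_0$ and $l\colon Q_1\to P_1$, such that $kq=pl$ and $a'-ak_M$ factors through an injective module.

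Since $I$ is injective, there is a map $(w,w')\colon Q_0(M)\oplus J\to I$ with $wq_M+w'v=ul_M$. Then
\[\begin{pmatrix}k_M&0\\ w&w'\end{pmatrix}\binom{q_M}{v}=\binom{p_M}{u}l_M,\]
so the square matrix induces a map $h\colon N_T\to N$. The map
\[(f-\varphi h)\pi'=(a'-ak_M-bw,\ b'-bw')\]
factors through an injective module, and $Q_1(M)\in\add G$. By Lemma \ref{lem:trace}(b), the map $f-\varphi h$ factors through $c$. Hence $f$ factors through $\psi$.

It remains to prove that $\ker\psi\in\add U$. Put $N'=\varphi^{-1}(tX)$, and let $K\subseteq P_0$ be the kernel of $\varepsilon\rho$. We have $a^{-1}(tX)=K(M)$ and $b(I)\subseteq tX$, so
\begin{equation}\label{eq:preimage}
\pi^{-1}(N')=K(M)\oplus I.
\end{equation}
Lemma \ref{lem:resolution} applies to $F$. Together with Schanuel's lemma, it gives an exact sequence
\[0\to R_1\xrightarrow{r}R_0\xrightarrow{\sigma}K\to 0\]
with $R_0,R_1\in\add P_L$. The image of $p$ lies in $K$, so $p=\sigma s$ for some $s\colon P_1\to R_0$. The cokernel of
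\[p'=(s,r)\colon P_1\oplus R_1\to R_0\]
is $K/\im p\cong W_1$. By \eqref{eq:preimage}, the map $\pi''=\pi\circ(\sigma_M\oplus 1_I)$ has image $N'$. Its kernel consists of the pairs $(s_Mx+r_My,\,ux)$ with $x\in P_1(M)$ and $y\in R_1(M)$. As $u$ and $r_M$ are injective, we obtain an exact sequence
\begin{equation}\label{eq:Nprime}
0\to P_1(M)\oplus R_1(M)\xrightarrow{\left(\begin{smallmatrix}s_M&r_M\\ u&0\end{smallmatrix}\right)}R_0(M)\oplus I\xrightarrow{\pi''}N'\to 0.
\end{equation}
So $N'$ is a cone of $p'_M$, and $N'\in\add U$ by Lemma \ref{lem:addU}.

Let $\varphi'$ be the restriction of $\varphi$ to $N'$. Since $\varepsilon\rho\sigma=0$, the map $\varphi'\pi''=(a\sigma_M,b)$ factors through an injective module. Applying Lemma \ref{lem:trace}(b) to \eqref{eq:Nprime}, we get $\varphi'=cg$ for some $g\colon N'\to C_0$. As $\im c=tX$, the kernel of $\psi$ is contained in $N'\oplus C_0$. Therefore
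\[\ker\psi=\{(x,y)\in N'\oplus C_0\mid c(gx+y)=0\}\cong N'\oplus C_1,\]
and this module lies in $\add U$.
\end{proof}

Recall that a component of the Auslander--Reiten quiver of $\Lambda$ is {\em generalized standard} if $\rad^\infty(X,Y)=0$ for all modules $X,Y$ in it. The following theorem contains parts (a) and (b) of Theorem \ref{main}.

\begin{theorem}\label{thm:end}
For every $\Lambda$-module $M$, we have
\[\repdim\bigl(\End(M)/\rad^\infty(M,M)\bigr)\leq 3.\]
In particular, we have $\repdim\End(M)\leq 3$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Lambda$ is representation-finite;
\item[(b)] the indecomposable summands of $M$ lie in one generalized standard component.
\end{itemize}
\end{theorem}

\begin{proof}
The inequality follows from Propositions \ref{prop:key} and \ref{prop:criterion}. In case (a), the radical of $\md\Lambda$ is nilpotent, since the radical of the Auslander algebra is. So $\rad^\infty(M,M)=0$. In case (b), this vanishing holds by definition.
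\end{proof}

Combining the theorem with the result of Igusa and Todorov \cite{it2} quoted in the introduction, we get the following. For representation-finite $\Lambda$ it is already a consequence of \cite{it2}.

\begin{corollary}
For every $\Lambda$-module $M$, the algebra $\End(M)/\rad^\infty(M,M)$ has finite little finitistic dimension.
\end{corollary}

\section{Triangular matrix algebras and stable Auslander algebras}\label{sec:triangular}

We give two more applications of Proposition \ref{prop:functors}. In this section $\Lambda$ is representation-finite, and $n\geq 1$ is chosen with $\rad^n=0$. The functors of finite length are now the modules over the Auslander algebra of $\Lambda$, and $T^n_Z=\Hom(-,Z)$.

We identify $\md T_2(\Lambda)$ with the category of maps $f\colon X_1\to X_0$ in $\md\Lambda$. Following Auslander and Reiten \cite{ar}, we associate to $f$ the cokernel $\Theta f$ of $\Hom(-,f)$. The next result is part (c) of Theorem \ref{main}.

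\begin{theorem}\label{thm:triangular}
If $\Lambda$ is representation-finite, then $\repdim T_2(\Lambda)\leq 3$.
\end{theorem}

\begin{proof}
Let $U$ be the direct sum of the objects $1_Z$ and $(Z\to 0)$, for $Z$ indecomposable, and of the maps giving minimal projective presentations of the $n$-truncated functors. By the uniqueness of minimal presentations, an object $g$ lies in $\add U$ if and only if $\Theta g$ is a direct sum of $n$-truncated functors. In particular, $\add U$ contains $1_Z$, $(Z\to 0)$ and $(0\to Z)$ for all $Z$. Every indecomposable projective or injective $T_2(\Lambda)$-module has one of these forms, so $U$ is a generator-cogenerator.

Let $f\colon X_1\to X_0$ be any object, and let $0\to W_1\to W_0\xrightarrow{\varepsilon}\Theta f\to 0$ be as in Proposition \ref{prop:functors}. Choose $p$ with $\Theta p=W_0$, and lift $\varepsilon$ to a morphism $p\to f$. Together with $(1,f)\colon 1_{X_1}\to f$ and the inclusion of $(\ker f\to 0)$, this gives a morphism
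\[\psi\colon f_0=p\oplus 1_{X_1}\oplus(\ker f\to 0)\longrightarrow f\]
with $f_0\in\add U$ and $\Theta\psi=\varepsilon$.

Let $h=(h_1,h_0)\colon g\to f$ be a morphism with $g\in\add U$. We show that it factors through $\psi$. By Proposition \ref{prop:functors}(b), the morphism $\Theta h$ lifts to $W_0$, and any such lift is induced by a morphism $g\to p$. After subtracting the composite $g\to p\to f$, we may assume that $\Theta h=0$. Then $h_0=fs$ for some $s$, and
\[h=(sg,fs)+(h_1-sg,0).\]
The first summand factors through $1_{X_1}$, and the second through $(\ker f\to 0)$.

Taking $g=1_{X_1}$ and $g=(0\to X_0)$, we see that both components of $\psi$ are split epimorphisms. So, with $f_1=\ker\psi$, the snake lemma gives an exact sequence
\[\Hom(-,\ker f_0)\to\Hom(-,\ker f)\to\Theta f_1\to W_0\xrightarrow{\varepsilon}\Theta f.\]
The first morphism is surjective by the construction of $f_0$. Hence $\Theta f_1\cong W_1$, and $f_1\in\add U$. Thus $f$ has a short $U$-resolution, and Proposition \ref{prop:criterion} applies.
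\end{proof}

The {\em stable Auslander algebra} of $\Lambda$ is the quotient of the Auslander algebra by the maps factoring through projective modules. Its modules are the functors $F$ of finite length with $F(\Lambda)=0$. For $\Lambda=k[x]/(x^\ell)$ it is the preprojective algebra of type $A_{\ell-1}$, and in this case the following bound is known from \cite{gls}.

\begin{proposition}
If $\Lambda$ is representation-finite and self-injective, then its stable Auslander algebra has representation dimension at most three.
\end{proposition}

\begin{proof}
For a functor $W$, let $\underline W$ be its quotient by the subfunctor generated by $W(\Lambda)$. Let $U$ be the direct sum of the functors $\underline T$, where $T$ runs through the $n$-truncated functors. Among its summands are the indecomposable projective modules $\sHom(-,Z)$. Since
\[D\sHom(Z,-)\cong\Ext^1_\Lambda(-,\tau Z)\cong\sHom(-,\Omega^{-1}\tau Z),\]
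the injective modules are projective. So $U$ is a generator-cogenerator.

Let $F$ have finite length with $F(\Lambda)=0$, and let $0\to W_1\to W_0\to F\to 0$ be as in Proposition \ref{prop:functors}. Then $W_1(\Lambda)=W_0(\Lambda)$, so the sequence
\[0\to\underline{W_1}\to\underline{W_0}\to F\to 0\]
is exact. For a morphism $\underline T\to F$, the composite $T\to F$ lifts to $T\to W_0$, and this induces a lift $\underline T\to\underline{W_0}$. So $F$ has a short $U$-resolution, and we conclude by Proposition \ref{prop:criterion}.
\end{proof}

\section{Two examples}\label{sec:examples}

Let $k$ be a field. We first illustrate Proposition \ref{prop:functors}, and then give a family of algebras for which the bound in Theorem \ref{main}(b) is attained.

Let $\Lambda=k[x]/(x^\ell)$ with $\ell\geq 4$. Put $Z_i=k[x]/(x^i)$, and write $S_i$ for the simple functor $T^1_{Z_i}$. We have $\theta Z_1=Z_2$ and $\theta Z_i=Z_{i-1}\oplus Z_{i+1}$ for $1<i<\ell$. The functor
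\[F=D\bigl(\Hom(Z_2,-)/\rad^2(Z_2,-)\bigr)\]
has top $S_1\oplus S_3$ and socle $S_2$. The radical of $T^2_{Z_1}$ is $S_2$, and the radical of $T^2_{Z_3}$ is $S_2\oplus S_4$. The resolution of $F$ constructed in Section \ref{sec:functors} is
\[0\to S_2\oplus S_4\to T^2_{Z_1}\oplus T^2_{Z_3}\to F\to 0.\]
The summand $S_4$ shows that the resolution can leave the support of $F$. This is the reason for passing from $\cS_0$ to the larger set $\cS$ in Section \ref{sec:end}.

Now let $\Lambda=kA_{a+b-1}$, where $A_m$ denotes the linearly oriented quiver with $m$ vertices. The indecomposable modules correspond to the intervals $[i,j]$. Let $M$ be the direct sum of the $ab$ modules with $i\leq a\leq j$. For a suitable numbering of the vertices, the space of maps from $[i,j]$ to $[i',j']$ is then one-dimensional if $i\leq i'$ and $j\leq j'$, and zero otherwise. The non-zero maps are bijective at the vertex $a$, so their composites are non-zero. Hence $\End(M)$ is the incidence algebra of a product of two chains, that is,
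\[\End(M)\cong kA_a\otimes_k kA_b.\]
If $a,b\geq 3$, then an inner point of the grid and its four neighbours form a full subposet of type $\widetilde D_4$, so this algebra is representation-infinite. Theorem \ref{main} therefore gives
\[\repdim(kA_a\otimes_k kA_b)=3\qquad\text{for all }a,b\geq 3.\]

In contrast, the tensor product $\Gamma$ of two Kronecker algebras has representation dimension four \cite{ri}. Since $\Gamma\cong\End_\Gamma(\Gamma)$, one cannot omit the quotient by the infinite radical in Theorem \ref{main}(a).

\end{document}
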